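\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\Rise}{Rise}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ht}{\tilde H}
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\qe}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\title{A short proof of both versions of the Delta Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Rise and Valley Versions of the Delta Conjecture of Haglund,
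Remmel, and Wilson from five classical properties of Macdonald polynomials.
The proof does not assume the Shuffle Theorem, and it uses neither the Dyck
path algebra nor the elliptic Hall algebra. We read the Valley Version off a
product of $q$-exponentials in $q$-commuting variables. We then convert rises
into valleys by an exchange relation for particles on two adjacent sites.
Finally, we give a separate half-page proof of the formula for
$\Delta_{e_1}e_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Shuffle Theorem, conjectured in \cite{HHLRU} and proved by Carlsson and
Mellit \cite{CM18}, expands $\nabla e_n$ as a sum over labeled Dyck paths.
Haglund, Remmel, and Wilson \cite{HRW} proposed two extensions of it to
$\Delta'_{e_k}e_n$, together called the Delta Conjecture, and established
several special cases. Both extensions are now theorems, proved with a good
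deal of algebraic machinery. Our aim is to prove both by elementary means. We
begin with the definitions needed for the statement.

Let $\Ht_\mu$ be the modified Macdonald polynomials. Give the cell of $\mu$ in
column $i+1$ and row $j+1$ the weight $q^it^j$. Let $B_\mu$ be the sum of these
weights and $T_\mu$ their product. For a symmetric function $f$, set
\[
\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu,\qquad \Delta'_f\Ht_\mu=f[B_\mu-1]\Ht_\mu .
\]

A \emph{labeled Dyck path} $P$ of order $n$ is specified by the areas
$a_1,\dots,a_n\ge0$ and the labels $\ell_1,\dots,\ell_n\ge1$ of its rows. We
require that $a_1=0$, that $a_i\le a_{i-1}+1$, and that $\ell_i>\ell_{i-1}$
whenever $a_i=a_{i-1}+1$. In the last case row $i$ is a \emph{rise}. Row
$i\geq2$ is a \emph{contractible valley} if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$
and $\ell_i>\ell_{i-1}$. Put
\[
d_i=\#\{j>i: a_i=a_j,\ \ell_i<\ell_j\}+\#\{j>i: a_i=a_j+1,\ \ell_i>\ell_j\},
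\]
and let $\dinv(P)=\sum d_i$, $\area(P)=\sum a_i$, and $x^P=\prod x_{\ell_i}$.
Summing over the paths of order $n$, define
\begin{align*}
\Rise_{n,k}&=\sum_P q^{\dinv(P)}t^{\area(P)}x^P
 \prod_{\text{rises }i}(1+z/t^{a_i})\Big|_{z^{n-k-1}},\\
\Val_{n,k}&=\sum_P q^{\dinv(P)}t^{\area(P)}x^P
 \prod_{\text{contractible valleys }i}(1+z/q^{d_i+1})\Big|_{z^{n-k-1}}.
\end{align*}

\begin{thm}[{\cite[Conjecture 1.1]{HRW}}]\label{thm:main}
For all integers $n>k\ge0$,
\[
\Delta'_{e_k}e_n=\Rise_{n,k}=\Val_{n,k}.
\]
\end{thm}

Figure \ref{fig:status} lists the earlier proofs. Several of them yield
refinements of Theorem \ref{thm:main} that we do not treat. We use none of
them, and we assume no result of \cite{HRW}.

\begin{figure}[ht]
\begin{tabular}{c|c|l}
Version & Proof & Rests on\\ \hline
Rise & \cite{DM} & the Dyck path algebra of \cite{CM18}\\
Rise & \cite{BHMPS} & the elliptic Hall algebra\\
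Rise & \cite{GGG} & the Rational Shuffle Theorem\\
Rise and Valley & \cite{BGLQZ} & the Dyck path algebra and its
 endomorphism from \cite{DIIP}
\end{tabular}
\caption{Earlier proofs of the Delta Conjecture.}
\label{fig:status}
\end{figure}

The work closest to ours is the formula of Carlsson and Mellit \cite{CM20} for
$\nabla e_n[XY/M]$, where $M=(1-q)(1-t)$. They deduce the Shuffle Theorem from
it. We reprove their formula in $q$-commuting variables, and observe that at
$Y=z+My$ it becomes the product formula of Haglund and Sergel \cite{HS} for the
Valley Version. As far as we know, this observation and the direct proof that
$\Rise_{n,k}=\Val_{n,k}$ are new. Other borrowed ideas are credited where they
appear, and are proved there.

Section \ref{sec:background} states the facts that we take for granted.
Section \ref{sec:comb} rewrites the two combinatorial sums. We prove the Valley
Version in Section \ref{sec:valley} and the Rise Version in Section
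\ref{sec:rise}. Section \ref{sec:cases} returns to the cases treated in
\cite{HRW}, and Section \ref{sec:open} poses a problem.

\section{Background}\label{sec:background}

We use plethystic notation, with $\Omega[A]=\exp\sum_{n\ge1}p_n[A]/n$. Thus
$\Omega[A+B]=\Omega[A]\Omega[B]$ and $\Omega[-yX]=\sum(-y)^ne_n$. Partitions
are compared in dominance order. Products over $\chi\in\mu$ run over the
weights of the cells of $\mu$. Define operators
\[
D_jF=\Omega[-uX]\,F[X+M/u]\big|_{u^j},\qquad
\nab\Ht_\mu=(-1)^{|\mu|}T_\mu\Ht_\mu .
\]
We need the following properties of the basis $\{\Ht_\mu\}$; see
\cite[Chapter VI]{Mac}, \cite{GHT}, and \cite{HHL}.
\begin{enumerate}
\item[(M1)] $\Ht_\mu[(q-1)X]$ lies in the span of the $m_\lambda$ with
$\lambda\le\mu'$, and $\Ht_\mu[(t-1)X]$ lies in the span of the $m_\lambda$
with $\lambda\le\mu$.
\item[(M2)] $\Omega[-XY/M]=\sum_\mu c_\mu\Ht_\mu[X]\Ht_\mu[Y]$ for some nonzero
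$c_\mu\in\mathbb Q(q,t)$.
\item[(M3)] $\Ht_\mu[1-u]=\prod_{\chi\in\mu}(1-u\chi)$.
\item[(M4)] $e_1\Ht_\nu$ lies in the span of the $\Ht_\mu$ with $\mu$ obtained
by adding a cell to $\nu$.
\item[(M5)] $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$.
\end{enumerate}

Write $(u)_m=\prod_{i=0}^{m-1}(1-q^iu)$ and $\qe(u)=\sum_{m\ge0}u^m/(q)_m$. By
the $q$-binomial theorem,
\begin{equation}\label{eq:qexp}
\qe(q^mu)=(u)_m\,\qe(u),\qquad
\qe(u)^{-1}=\sum_{m\geq0}\frac{q^{\binom m2}(-u)^m}{(q)_m},
\end{equation}
and $\qe(u)\qe(v)=\qe(u+v)$ whenever $vu=quv$.

Every identity below is checked in a fixed degree $n$ in $X$. We may therefore
restrict labels to $[N]=\{1,\dots,N\}$ and take $X=x_1+\dots+x_N$ with
$N\ge n$. Infinite sums are formal power series in $t$ and the $x_i$. We write
$\one(\cdot)$ for the truth value of a statement.

\section{Alternate combinatorial formulations}\label{sec:comb}

For $r\ge1$, set
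\[
\cR_r(z)=\sum_{n\ge r}z^{n-r}\Rise_{n,r-1},\qquad
\cV_r(z)=\sum_{n\ge r}z^{n-r}\Val_{n,r-1}.
\]
In this section we give a formula for each series.

\subsection{Dyck words}

Encode a row of area $a$ and label $c$ by the real number $v=a-c/(N+1)$. We
call $v$ a \emph{value} of \emph{level} $a$, and put $x_v=t^ax_c$. For real
numbers $u$ and $v$, say that $v$ \emph{attacks} $u$ if $0<v-u<1$.

A labeled Dyck path is now a \emph{Dyck word}: a word $w$ of values in which
$w_1$ has level $0$ and $w_{i+1}<w_i+1$ for all $i$. Its contractible valleys
are the positions $i$ with $w_i<w_{i-1}$, and $d_i$ counts the $j>i$ such that
$w_i$ attacks $w_j$. We use this definition of $\dinv$ for arbitrary words. Let
$x_w=\prod x_{w_i}$, and let $n_v(w)$ be the number of letters of $w$ that
attack $v$.

The next lemma is the insertion argument of \cite{HS}; see \cite{IV} for
repeated labels.

\begin{lemma}\label{lem:valley}
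We have
\[
\cV_r(z)=\sum_w q^{\dinv(w)}x_w\prod_v(-zx_v)_{n_v(w)},
\]
where $w$ runs over the Dyck words of length $r$ and $v$ over all values.
\end{lemma}

\begin{proof}
Expand the product in $\Val_{n,r-1}$ by marking $n-r$ contractible valleys, and
let $w_1\cdots w_r$ be the unmarked letters. Each $w_i$ is followed by a
decreasing run of marked letters. The whole word is a Dyck word with only
contractible valleys marked exactly when $w$ is a Dyck word and each marked $v$
in the run after $w_i$ satisfies
\begin{equation}\label{eq:slot}
v<w_i\quad\text{and}\quad w_{i+1}<v+1\qquad(w_{r+1}=-\infty).
\end{equation}
Such a letter contributes $zx_vq^{p-1}$, where $p$ letters among
$w_1,\dots,w_i$ attack $v$. Given $w$, the choices for different pairs $(v,i)$
are independent.

Fix $v$. Call $w_i$ \emph{low} if $w_i\le v$ and \emph{high} if $w_i\ge v+1$;
the remaining letters attack $v$. A high letter can neither begin $w$ nor
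follow a low letter. So the letters that are not low split into $n_v(w)$
blocks, each an attacking letter followed by a run of high letters. Condition
\eqref{eq:slot} says that $w_i$ ends a block. Hence $p$ takes each of the
values $1,\dots,n_v(w)$ once.
\end{proof}

\subsection{Columns}

Let $J=\{j\in\mathbb N^r:j_1=0\}$. For $j\in J$ put $j_{r+1}=0$ and
$j^+=(j_2+1,\dots,j_{r+1}+1)$. A \emph{column configuration} consists of
$j\in J$ and sets $C_1,\dots,C_r\subseteq[N]$ such that
$m_i:=j_i+|C_i|\ge j_i^+$ for all $i$. Column $i$ carries the labels in $C_i$,
in increasing order, at levels $j_i,\dots,m_i-1$. Reading the columns in turn
gives a word of values, and hence a $\dinv$. Write
$x^C=\prod_i\prod_{c\in C_i}x_c$, and let $|j|$ be the sum of the entries of
$j$. These objects are a form of the leaning stacks of \cite{HRW}.

\begin{lemma}\label{lem:columns}
We have $\cR_r(z)=\sum t^{|j|}z^{|m|-|j^+|}q^{\dinv}x^C$, summed over column
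configurations. Those with $m=j^+$ are the Dyck words $w$ of length $r$, and
for each $h$ the word $w$ has $\#\{i:j_i=h\}$ letters of level $h$.
\end{lemma}

\begin{proof}
Draw a Dyck path with up and down steps, row $i$ being an up step from height
$a_i$. At each height $h$, the up steps starting there and the down steps
ending there are equally many. So are the points between two up steps and the
points between two down steps. Therefore
\[
t^{\area(P)}\prod_{\text{rises }i}(1+z/t^{a_i})
=\prod_{\text{down steps}}\bigl(t^h+z\,\one(\text{the next step is down})\bigr),
\]
where $h$ is the height at which the step ends. Expand the product, and cut the
path after each of the $r$ steps for which $t^h$ was chosen. The $i$th piece
climbs from a height $j_i$ to a height $m_i\geq j_i$, and then descends to
$j_{i+1}<m_i$. This is a weight-preserving bijection onto the column
configurations. We have $m=j^+$ exactly when $z$ is never chosen, and then
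$j_2,\dots,j_{r+1}$ are the final heights of all the down steps.
\end{proof}

\section{Proof of the Valley Version}\label{sec:valley}

We build a series $K[X,Y]$ and evaluate it at $Y=z+My$ in two ways.

\subsection{$q$-Commuting variables}

Let $\Sigma$ be a set of real numbers with finitely many elements below any
bound. Take variables $\xi_v$ for $v\in\Sigma$, with
\[
\xi_v\xi_u=q\,\xi_u\xi_v\ \text{ if $v$ attacks $u$},\qquad
\xi_v\xi_u=\xi_u\xi_v\ \text{ if }|u-v|\ge1 .
\]
For a finite multiset $W$, let $\xi^W$ be the product of its variables in
increasing order. We work with formal sums of these monomials. A word $w$ with
underlying multiset $W$ satisfies
$\xi_w:=\xi_{w_1}\xi_{w_2}\cdots=q^{\dinv(w)}\xi^W$. Call a set \emph{sparse}
if its elements are at distance at least $1$ from each other. Define
\[
\Phi(y)=\prod_{v\in\Sigma}\qe(y\xi_v),\qquad
E(y)=\sum_{I\text{ sparse}}(-y)^{|I|}\xi^I,
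\]
with the product taken in increasing order of $v$.

\begin{lemma}\label{lem:commute}
We have $\Phi(qy)\Phi(y)^{-1}=E(y)$ and $E(y)E(y')=E(y')E(y)$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is finite and induct on its size. Let
$v=\max\Sigma$. Use the subscripts $1$ and $2$ for the series attached to
$\{u<v\}$ and $\{u\le v-1\}$. By \eqref{eq:qexp},
\[
\Phi(qy)\Phi(y)^{-1}=\Phi_1(qy)(1-y\xi_v)\Phi_1(y)^{-1}.
\]
Moving $\xi_v$ to the right replaces $\xi_u$ by $q\xi_u$ for $v-1<u<v$, and the
factors for these $u$ then cancel. What remains is
$E_1(y)-yE_2(y)\xi_v=E(y)$.

For the second claim we use the involution of Shareshian and Wachs \cite{SW}.
Consider a term $\xi^I\xi^{I'}$. Elements of $I\cap I'$ take part in no attack.
List the other elements of $I\cup I'$ in increasing order, and break the list
at each gap of size at least $1$. Each resulting string alternates between $I$
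and $I'$, and its attacking pairs are its consecutive pairs. Exchange $I$ and
$I'$ on every string of odd size. This swaps $|I|$ with $|I'|$. It preserves
$\xi^I\xi^{I'}$, since on such a string exactly half of the attackers lie in
$I$.
\end{proof}

The equation $\Phi(qy)=E(y)\Phi(y)$ expresses the coefficients of $\Phi$
recursively as polynomials in those of $E$, so they commute. Write
$\log\Phi(y)=\sum\pi_ny^n/n$, and define
$\Phi[A]=\exp\sum\pi_np_n[A]/n$. Then
\begin{equation}\label{eq:pleth}
\Phi[A+B]=\Phi[A]\Phi[B],\qquad \Phi[y]=\Phi(y),\qquad \Phi[(q-1)y]=E(y).
\end{equation}
(A related calculus of noncommutative symmetric functions appears in
\cite{Hwang}.)

Unless stated otherwise, $\Sigma$ is now the set of values. Let $\epsilon$ be
the linear map $\xi^W\mapsto\prod_{v\in W}x_v$, and define
\[
K[X,A]=\epsilon(\Phi[A]).
\]
Let $\sigma$ be the algebra map $\xi_v\mapsto\xi_{v+1}$. Note that $v+1$
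attacks $u$ if and only if $u$ attacks $v$. So
$\epsilon(\sigma(f)g)=t^{\deg f}\epsilon(gf)$ for monomials $f$ and $g$.
Consequently
\begin{equation}\label{eq:cyclic}
\epsilon\bigl(\sigma(\Phi[A])\,g\bigr)=\epsilon\bigl(g\,\Phi[tA]\bigr).
\end{equation}

\subsection{The combinatorial side}

\begin{prop}\label{prop:comb}
$\Omega[-zX/M]\,K[X,z+My]=1+\sum_{r\ge1}y^r\,\cV_r(-z)$.
\end{prop}

\begin{proof}
Let $H$ be the sum of $y^{|w|}\xi_w$ over all words with $w_{i+1}<w_i+1$ for
every $i$. Let $\mathcal D$ be the same sum over Dyck words, including the
empty word. The series $E(y)$ is the signed sum over words with
$w_{i+1}\ge w_i+1$ for every $i$. A nonempty word that splits into a word of
$E(y)$ followed by a word of $H$ does so in exactly two ways, with opposite
signs (as in \cite{CSV}). Hence $H=E(y)^{-1}=\Phi[(1-q)y]$.

Cutting a word of $H$ just before its first letter of level $0$, if it has one,
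gives $H=\sigma(H)\mathcal D$. So
$\mathcal D=\sigma(\Phi[(q-1)y])\,\Phi[(1-q)y]$, and \eqref{eq:cyclic} yields
\[
\epsilon\bigl(\mathcal D\,\Phi(z)\bigr)
=\epsilon\bigl(\Phi[(1-q)y]\,\Phi[z]\,\Phi[t(q-1)y]\bigr)=K[X,z+My].
\]
On the other hand, \eqref{eq:qexp} and $\prod_v\qe(zx_v)=\Omega[zX/M]$ give
\[
\epsilon\bigl(\xi_w\Phi(z)\bigr)
=q^{\dinv(w)}x_w\prod_v\qe\bigl(q^{n_v(w)}zx_v\bigr)
=\Omega[zX/M]\,q^{\dinv(w)}x_w\prod_v(zx_v)_{n_v(w)}.
\]
Now apply Lemma \ref{lem:valley}.
\end{proof}

\subsection{The kernel}

Up to notation, the next statement is the case $k=1$ of
\cite[Theorem A]{CM20}. As in that paper, we identify $\nab$ by
triangularity.

\begin{prop}\label{prop:kernel}
$K[X,Y]=\nab\,\Omega[-XY/M]$, where $\nab$ acts on $X$.
\end{prop}

\begin{proof}
Let $Y=y_1+\dots+y_N$.

\emph{Step 1: symmetry.} Expanding $K=\epsilon(\Phi(y_1)\cdots\Phi(y_N))$ gives
a sum over multisets of triples $(a,c,b)$. A triple of multiplicity $m$
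contributes $(t^ax_cy_b)^m/(q)_m$. There is also a factor $q$ for each pair
$(a,c,b)$, $(a',c',b')$ such that
\[
(a=a',\ c<c',\ b<b')\quad\text{or}\quad(a=a'+1,\ c>c',\ b<b').
\]
The number of such pairs is invariant under
$(a,c,b)\mapsto(a,N+1-b,N+1-c)$. Since $K$ is symmetric in the $y_b$, it is
symmetric in the $x_c$, and $K[X,Y]=K[Y,X]$.

\emph{Step 2: replacing $X$ by $(q-1)X$.} Let $s_a$ be the sum of the $\xi_v$
of level $a$. For $\mathbf a=(a_1,\dots,a_n)$ we have
\[
\epsilon(s_{a_1}\cdots s_{a_n})=t^{|\mathbf a|}L_{\mathbf a}[X],\qquad
L_{\mathbf a}[X]=\sum_{\ell\in[N]^n}q^{\dinv(\mathbf a,\ell)}
x_{\ell_1}\cdots x_{\ell_n}.
\]
For this step only, take $\Sigma=\{u_1,\dots,u_n\}$ with $u_i=a_i+i/(n+1)$.
Then $\dinv(\mathbf a,\ell)$ counts the attacking pairs in $\Sigma$ whose
attacker has the strictly larger label. So $L_{\mathbf a}[X]$ is $(1-q)^n$
times the coefficient of $\xi^\Sigma$ in $\Phi[X]=\Phi(x_N)\cdots\Phi(x_1)$.
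Since $\Phi[(q-1)X]=E(x_N)\cdots E(x_1)$, we recover an identity of
\cite{CM18}:
\begin{equation}\label{eq:proper}
L_{\mathbf a}[(q-1)X]=(q-1)^n\sum_{\ell\text{ proper}}
q^{\dinv(\mathbf a,\ell)}x_{\ell_1}\cdots x_{\ell_n}.
\end{equation}
Here \emph{proper} means that $\ell_i\ne\ell_j$ whenever $i<j$ and
$a_i\in\{a_j,a_j+1\}$.

\emph{Step 3: replacing $Y$ by $(t-1)Y$.} By \eqref{eq:cyclic},
$K[X,(t-1)Y]=\epsilon(\sigma(\Phi[Y])\Phi[-Y])=\epsilon(F_N)$, where $F_0=1$
and $F_j=\sigma(\Phi(y_j))\,F_{j-1}\,\Phi(y_j)^{-1}$. Any two distinct values
of the same level form an attacking pair, so
$\Phi(y)=\qe(ys_0)\qe(ys_1)\cdots$. Also $s_a$ and $s_b$ commute when
$|a-b|\ge2$. By induction, $F_{j-1}$ involves only $s_0,\dots,s_{j-2}$, the
factors $\qe(y_js_a)^{\pm1}$ with $a\ge j$ cancel, and
\begin{equation}\label{eq:F}
F_j=\qe(y_js_1)\cdots\qe(y_js_{j-1})\;F_{j-1}\;
\qe(y_js_{j-1})^{-1}\cdots\qe(y_js_0)^{-1}.
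\end{equation}

\emph{Step 4: triangularity.} For $\alpha,\lambda\vdash n$, let
$\gamma_{\alpha\lambda}$ be the coefficient of $x^\alpha y^\lambda$ in
$K[(q-1)X,(t-1)Y]$. Expand \eqref{eq:F} into words in the $s_a$ and apply
\eqref{eq:proper}. The variable $y_j$ accompanies only levels less than $j$,
and a proper labeling uses each label at most once per level. So every term
contributing to $\gamma_{\alpha\lambda}$ satisfies
\[
\lambda_1+\dots+\lambda_j\le\#\{i:a_i<j\}\le\sum_c\min(j,\alpha_c)
=\alpha_1'+\dots+\alpha_j'
\]
for all $j$. Thus $\gamma_{\alpha\lambda}=0$ unless $\lambda\le\alpha'$.

If $\alpha=\lambda'$, these inequalities are equalities. Then $y_j$ accompanies
only $s_{j-1}$, and the labels on level $j-1$ are $1,\dots,\lambda_j$. A letter
$s_{j-1}$ taken from the left of $F_{j-1}$ in \eqref{eq:F} would precede a
letter $s_{j-2}$ with the same label, which is not proper. So only the word
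$s_0^{\lambda_1}s_1^{\lambda_2}\cdots$ contributes. Its coefficient is
$\prod_j(-1)^{\lambda_j}q^{\binom{\lambda_j}2}/(q)_{\lambda_j}$. Its labelings
permute the labels within each level, so in \eqref{eq:proper} they give
$\prod_j(-1)^{\lambda_j}(q)_{\lambda_j}$. Therefore
\[
\gamma_{\lambda'\lambda}
=\prod_jq^{\binom{\lambda_j}2}t^{(j-1)\lambda_j}=T_\lambda .
\]

\emph{Step 5: conclusion.} In degree $n$, write
$K=\sum k_{\mu\nu}\Ht_\mu[X]\Ht_\nu[Y]$. Inverting (M1), we see that
$m_\alpha[X]$ is a combination of the $\Ht_\mu[(q-1)X]$ with $\mu\ge\alpha'$,
and $m_\lambda[Y]$ is a combination of the $\Ht_\nu[(t-1)Y]$ with
$\nu\le\lambda$. By Step 4, $k_{\mu\nu}=0$ unless $\nu\le\mu$. By Step 1,
$k_{\mu\nu}=0$ unless $\nu=\mu$.

By (M1), the monomial $x^{\lambda'}y^\lambda$ can occur in
$\Ht_\mu[(q-1)X]\Ht_\mu[(t-1)Y]$ only if $\mu=\lambda$. The same substitutions
turn (M2) into $\Omega[-XY]=\prod(1-x_cy_b)$, where this monomial has
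coefficient $(-1)^n$. Hence $k_{\lambda\lambda}/c_\lambda=(-1)^nT_\lambda$.
\end{proof}

\subsection{The symmetric side}

Let $\cE[A]$ denote $\Omega[AX/M]$, and also multiplication by this series. On
symmetric functions without constant term, define an invertible operator $\Pi$
by $\Pi\Ht_\mu=\prod_{\chi\in\mu,\,\chi\ne1}(1-\chi)\,\Ht_\mu$. The following
lemma is a form of the five-term relation of Garsia and Mellit \cite{GM}.

\begin{lemma}\label{lem:five}
On symmetric functions without constant term,
\[
\Pi\,\cE[-z]\,\Pi^{-1}=\cE[-z]\,\nab\,\cE[-z]\,\nab^{-1}.
\]
\end{lemma}

\begin{proof}
The substitution $X\mapsto X+M/u$ multiplies $\cE[-z]$ by $1-z/u$. Hence
\begin{equation}\label{eq:conj}
\cE[z]\,D_0\,\cE[-z]=D_0-zD_1 .
\end{equation}
The coefficient of $z$ gives $D_1=(D_0e_1-e_1D_0)/M$. By (M4) and (M5), $D_1$
adds one cell to the index of $\Ht_\nu$, and if that cell has weight $\chi$,
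the matrix entry of $D_1$ is $-\chi$ times that of $e_1$. Comparing entries,
\[
D_1=\nab e_1\nab^{-1},\qquad \Pi D_1\Pi^{-1}=D_1+\nab D_1\nab^{-1}.
\]
Let $F$ and $G$ be the left and right sides of the lemma. By \eqref{eq:conj},
\begin{align*}
G^{-1}D_0G&=\nab\,\cE[z]\,(D_0-ze_1)\,\cE[-z]\,\nab^{-1}
=\nab\,(D_0-zD_1-ze_1)\,\nab^{-1}\\
&=D_0-z\,\Pi D_1\Pi^{-1}=F^{-1}D_0F .
\end{align*}
So $FG^{-1}$ commutes with $D_0$. The eigenvalues in (M5) are distinct, so
$FG^{-1}$ is diagonal. Its coefficient of $z^j$ raises degrees by $j$, and its
constant term is $1$. Hence $FG^{-1}=1$.
\end{proof}

Given Lemma \ref{lem:five}, the next identity amounts to
\cite[Theorem 3.1]{DIV}.

\begin{prop}\label{prop:sym}
Let $\rho(y)=\Omega[-yX]-1$. Then
\[
\cE[-z]\,\nab\,\cE[-z]\,\rho(y)
=\sum_{n\ge r\ge1}y^r(-z)^{n-r}\Delta'_{e_{r-1}}e_n .
\]
\end{prop}

\begin{proof}
The substitution $X\mapsto X+M/u$ multiplies $\cE[y-z]$ by
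\[
\frac{1-z/u}{1-y/u}=1+\frac{y-z}{y}\sum_{i\ge1}(y/u)^i .
\]
So $(D_0-1)\cE[y-z]=\frac{y-z}{y}\,\cE[y-z]\rho(y)$. By (M2) and (M3),
$\cE[y-z]=\sum_\mu c_\mu\prod_{\chi\in\mu}(z-y\chi)\,\Ht_\mu$. Applying (M5),
we obtain
\begin{equation}\label{eq:expand}
\cE[y-z]\,\rho(y)=\sum_{\mu\ne\emptyset}c_\mu MB_\mu\;y
\prod_{\chi\in\mu,\,\chi\ne1}(z-y\chi)\,\Ht_\mu .
\end{equation}
Setting $z=y$ in \eqref{eq:expand} gives
\begin{equation}\label{eq:en}
(-1)^ne_n=\sum_{\mu\vdash n}c_\mu MB_\mu\,\Pi\Ht_\mu .
\end{equation}
Setting $z=0$ and comparing with \eqref{eq:en} gives
$\Pi^{-1}\nab\rho(y)=-\cE[y]\rho(y)$. So by Lemma \ref{lem:five}, the left side
of the proposition is
\[
\Pi\,\cE[-z]\,\Pi^{-1}\nab\rho(y)=-\Pi\,\cE[y-z]\,\rho(y).
\]
By \eqref{eq:expand} and \eqref{eq:en}, its part of degree $n$ is the image of
$e_n$ under the diagonal operator with eigenvalues
\[
y\prod_{\chi\in\mu,\,\chi\ne1}(y\chi-z)
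=\sum_{r=1}^ny^r(-z)^{n-r}e_{r-1}[B_\mu-1].\qedhere
\]
\end{proof}

By Proposition \ref{prop:kernel}, $K[X,z+My]=\nab\,\cE[-z]\,\Omega[-yX]$.
Comparing the coefficients of $y^r$ in Propositions \ref{prop:comb} and
\ref{prop:sym} now gives $\Delta'_{e_{r-1}}e_n=\Val_{n,r-1}$. This is the
Valley Version.

\section{Proof of the Rise Version}\label{sec:rise}

Fix $r\geq1$. We show that $\cR_r(z)=\cV_r(z)$, using only Section
\ref{sec:comb}. The idea is to view each column as a particle that moves up one
site whenever it receives a label. Colored particle models for LLT polynomials
go back to \cite{CGKM, ABW}.

\subsection{An exchange relation}

A \emph{state} $p\in\mathbb N^r$ places particle $i$ on site $p_i$. For sets of
particles, let $\iota(A,B)=\#\{(i,l)\in A\times B:i<l\}$. We define three
operators on the span of the states. In each case, $A$ is the set of particles
on site $h$.
\begin{itemize}
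\item $U_h(x)$ sums over all ways to move a subset $P\subseteq A$ to site
$h+1$, with weight $x^{|P|}q^{\iota(P,A\setminus P)}$.
\item $S_h(z)$, for $h\geq1$, sums over all ways to move a subset
$Q\subseteq A$ to site $h-1$, with weight $z^{|Q|}q^{\iota(A,Q)}$.
\item $Z_h(u)$ multiplies the state by $(-u)_{|A|}$.
\end{itemize}
In a product, the rightmost operator acts first.

\begin{lemma}\label{lem:exchange}
The operator $S_{h+1}(z)$ commutes with $U_g(x)$ for $g\ne h$, and with
$Z_g(u)$ for $g\ne h,h+1$. Moreover,
\begin{equation}\label{eq:exchange}
S_{h+1}(z)\,U_h(x)\,Z_{h+1}(xz)=Z_h(xz)\,U_h(x)\,S_{h+1}(z).
\end{equation}
\end{lemma}

\begin{proof}
Among the commutations, only the one with $U_{h+1}$ involves any interaction.
Suppose that, from site $h+1$, the set $P$ moves up, $Q$ moves down, and $A$
stays. In either order the exponent of $q$ is
$\iota(P,A)+\iota(A\cup P\cup Q,Q)$.

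For \eqref{eq:exchange}, fix an initial and a final state. Let $A$ be the set
of particles that start and end on site $h$, and $B$ the set that start and end
on site $h+1$. Let $P$ go from $h$ to $h+1$, and $Q$ from $h+1$ to $h$. On the
left side, a subset $R\subseteq A$ moves up and back. On the right side, a
subset $R\subseteq B$ moves down and back. The respective exponents of $q$ are
\begin{gather*}
\iota(P\cup R,A\setminus R)+\iota(B\cup P\cup Q\cup R,\,Q\cup R),\\
\iota(B\cup Q,\,Q\cup R)+\iota(P\cup R,\,A\cup Q).
\end{gather*}
Since $\iota(Q,R)+\iota(R,Q)=|Q||R|$, both are equal to
\[
\iota(P,A)+\iota(B\cup P\cup Q,Q)+\sum_{i\in R}\bigl(|Q|+\delta_i\bigr),
\]
where $\delta_i=\#\{l\in A:l>i\}+\#\{l\in B:l<i\}$. Put $f(d)=(-xz)_{|Q|+d}$,
so that $f(d+1)/f(d)=1+xzq^{|Q|+d}$. After summing over $R$ and removing common
factors, \eqref{eq:exchange} reads
\[
f(|B|)\prod_{i\in A}\frac{f(\delta_i+1)}{f(\delta_i)}
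=f(|A|)\prod_{i\in B}\frac{f(\delta_i+1)}{f(\delta_i)}.
\]
This identity telescopes. As $i$ runs from $0$ to $r$, the number
$\#\{l\in A:l>i\}+\#\{l\in B:l\le i\}$ goes from $|A|$ to $|B|$. It drops from
$\delta_i+1$ to $\delta_i$ at each $i\in A$, and rises from $\delta_i$ to
$\delta_i+1$ at each $i\in B$.
\end{proof}

For a sequence $\zeta=(\zeta_0,\zeta_1,\dots)$ and for $g\ge1$, define
\begin{gather*}
\cT(x;\zeta)=Z_0(x\zeta_0)U_0(x)\;Z_1(x\zeta_1)U_1(x)\cdots,\qquad
\cT(\zeta)=\cT(x_N;\zeta)\cdots\cT(x_1;\zeta),\\
\cS_g(z)=S_{g+1}(z)S_{g+2}(z)\cdots .
\end{gather*}
On any state only finitely many factors act nontrivially, and the highest site
is treated first. So each particle moves at most once under $\cT(x_c;\zeta)$;
we call this \emph{time $c$}. Under $\cS_g$ a particle may fall several sites,
but it never falls to a site below $g$.

\begin{lemma}\label{lem:pass}
Suppose that $\zeta_h=0$ for all $h\ge g$, and let $\zeta'$ be $\zeta$ with
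$\zeta_g$ replaced by $z$. Then $\cS_g(z)\,\cT(\zeta)=\cT(\zeta')\,\cS_g(z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exchange}, moving $S_{h+1}(z)$ from the left of $\cT$ to its
right changes the parameters on sites $(h,h+1)$ from $(0,z)$ to $(z,0)$. Given
an initial state, choose a site $H>g$ above all those that its particles can
reach. We may set $\zeta_H=z$ and replace $\cS_g$ by $S_{g+1}\cdots S_H$
without effect. The operators $S_H,\dots,S_{g+1}$ then carry $z$ down to site
$g$.
\end{proof}

\subsection{Rises and valleys as traces}

For an operator $O$, let $O_{m,j}$ be the coefficient of the state $m$ in
$O(j)$. Define
\[
\tr O=\sum_{j\in J}t^{|j|}\,q^{-\#\{i\,:\,j_i>0\}}\,O_{j^+,j}.
\]
Each power of $t$ receives finitely many terms here and in the double sums
below.

\begin{lemma}\label{lem:rotate}
For $g\ge1$, we have
$\tr\bigl(O\,\cS_g(z)\bigr)=\tr\bigl(\cS_{g+1}(tz)\,O\bigr)$.
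\end{lemma}

\begin{proof}
The operator $\cS_g$ moves no particle to or from site $0$, and $\cS_{g+1}$
moves none to or from sites $0$ and $1$. So the intermediate states on the left
lie in $J$, and those on the right have the form $j^+$ with $j\in J$. The map
$j\mapsto j^+$ raises particles $2,\dots,r$ by one site and keeps their order.
Hence for $j,j'\in J$,
\[
t^{|j|}\,\cS_g(z)_{j',j}=t^{|j'|}\,\cS_{g+1}(tz)_{(j')^+,\,j^+},
\]
and this vanishes unless $j$ and $j'$ have the same zero entries. Multiply by
$q^{-\#\{i:j_i>0\}}O_{j^+,j'}$ and sum over $j$ and $j'$.
\end{proof}

\begin{prop}\label{prop:traces}
We have
\[
\cR_r(z)=\tr\bigl(\cS_1(z)\,\cT(0,0,\dots)\bigr),\qquad
\cV_r(z)=\tr\cT(0,z,tz,t^2z,\dots).
\]
\end{prop}

\begin{proof}
A term of $\cT(0,0,\dots)_{m,j}$ is specified by the sets $C_i$ of times at
which particle $i$ moves. Its weight is $x^Cq^\kappa$, where $\kappa$ counts
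the triples $(i,l,c)$ with $i<l$ such that, at time $c$, particle $i$ leaves a
site on which particle $l$ stays. The entry $\cS_1(z)_{j^+,m}$ vanishes unless
$m_i\ge j_i^+$ for all $i$. In that case it equals $z^{|m|-|j^+|}q^b$, where
\[
b=\sum_{i<l}\#\{h: j_l^+<h\le m_l,\ j_i^+\le h\le m_i\}.
\]
By Lemma \ref{lem:columns}, the first formula follows once we show that every
column configuration satisfies
\begin{equation}\label{eq:dinv}
\dinv=\kappa+b-\#\{i:j_i>0\}.
\end{equation}

Fix $i<l$ and a label $c$ at level $h$ of column $i$. Let $p$ and
$p'\in\{p,p+1\}$ be the sites of particle $l$ before and after time $c$. Column
$l$ has a larger label at level $h$ if and only if $p'\le h<m_l$. It has a
smaller label at level $h-1$ if and only if $j_l<h\le p$. So $c$ and column $l$
contribute
\[
\one(p'\le h<m_l)+\one(j_l<h\le p)=\one(p=p'=h)+\one(h<m_l)-\one(h\le j_l)
\]
to $\dinv$. Write $\wedge$ for the minimum, and sum over $j_i\le h<m_i$ and
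$1\le i<l\le r$. We get
\[
\dinv-\kappa=\sum_{i<l}\bigl(m_i\wedge m_l-j_i\wedge m_l
-m_i\wedge(j_l+1)+j_i\wedge(j_l+1)\bigr).
\]
Counting the $h$ in the definition of $b$ in the same way gives
\[
b=\sum_{i<l}\bigl(m_i\wedge m_l-j_{i+1}\wedge m_l
-m_i\wedge(j_{l+1}+1)+j_{i+1}\wedge(j_{l+1}+1)\bigr).
\]
Subtract, using $j_1=j_{r+1}=0$ and $m_i\ge\max(j_i,j_{i+1}+1)$. The first
terms cancel. The second terms telescope in $i$ to $|j|$, and the third
telescope in $l$ to $-|j|$. The fourth leave $-\sum_i j_i\wedge1$. This proves
\eqref{eq:dinv}.

In the second formula we have $m=j^+$, so $b=0$. By Lemma \ref{lem:columns} and
\eqref{eq:dinv}, the trace is a sum over Dyck words $w$ of length $r$, with
weight $q^{\dinv(w)}x_w$ times the factors coming from the $Z_h$. Site $a+1$
initially holds one particle for each letter of level $a+1$. A particle leaves
it for each such letter, and one arrives for each letter of level $a$. So the
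number of particles that stay on site $a+1$ at time $c$ is
\[
\#\{\text{letters of level }a+1\text{ and label}>c\}
+\#\{\text{letters of level }a\text{ and label}<c\}.
\]
This is $n_v(w)$ for the value $v$ of level $a$ and label $c$. Hence
$Z_{a+1}(x_ct^az)$ contributes $(-zx_v)_{n_v(w)}$, and Lemma \ref{lem:valley}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the first formula of Proposition \ref{prop:traces}, and apply Lemmas
\ref{lem:pass} and \ref{lem:rotate} alternately. After $g$ rounds,
\[
\cR_r(z)=\tr\bigl(\cS_{g+1}(t^gz)\,\cT(0,z,tz,\dots,t^{g-1}z,0,0,\dots)\bigr).
\]
Modulo $t^g$, the operator $\cS_{g+1}(t^gz)$ is the identity, and the right
side is $\cV_r(z)$. As $g$ is arbitrary, $\cR_r(z)=\cV_r(z)$. Together with
Section \ref{sec:valley}, this proves the theorem.
\end{proof}

\section{Special cases}\label{sec:cases}

\subsection{The $q=0$ and $t=0$ cases}

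Since $\Ht_\mu(q,t)=\Ht_{\mu'}(t,q)$, the function $\Delta'_{e_k}e_n$ is
symmetric in $q$ and $t$. So by Theorem \ref{thm:main}, the specializations of
$\Delta'_{e_k}e_n$, $\Rise_{n,k}$, and $\Val_{n,k}$ at $(q,0)$ and at $(0,q)$
are all equal. Taking the coefficient of $x_1\cdots x_n$ gives
\cite[Theorem 4.1]{HRW}. The equality of all coefficients was first completed
in \cite{Rho, GHRY}.

\subsection{The $k=1$ case}

The following is \cite[Theorem 6.1]{HRW}, where it is derived from a
reciprocity identity and a Yamanouchi rule for LLT polynomials. Our proof uses
only (M5) and Lemma \ref{lem:columns}. We write
$[p]_{q,t}=(q^p-t^p)/(q-t)$; in particular $[0]_{q,t}=0$, which is the
convention that the formula requires.

\begin{thm}
For $n\ge1$,
\[
\Delta_{e_1}e_n=\Rise_{n,0}+\Rise_{n,1}
=\sum_{m=0}^{\lfloor n/2\rfloor}s_{2^m,1^{n-2m}}\sum_{p=m}^{n-m}[p]_{q,t}.
\]
\end{thm}

\begin{proof}
We show that each expression equals $\sum_p[p]_{q,t}\,e_pe_{n-p}$. For the
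third, this is the Pieri rule. For the first, we have $\Delta_{e_1}=(1-D_0)/M$
and $D_0e_n=\sum_p(-1)^pe_p[M]\,e_pe_{n-p}$, while
\[
\sum_p(-u)^pe_p[M]=\frac{(1-u)(1-qtu)}{(1-qu)(1-tu)}
=1-M\sum_p[p]_{q,t}u^p .
\]

By Lemma \ref{lem:columns}, the second expression is the sum of
$t^hq^{\dinv}x^Ax^B$ over $h\ge0$ and sets $A,B$ with $|A|>h$ and $|A|+|B|=n$.
Column $A$ starts at level $0$ and column $B$ at level $h$. The terms with
$h=0$ and $B=\emptyset$ account for $\Rise_{n,0}=e_n$.

Fix $h$ and insert the labels in increasing order. At each moment, the column
whose next free level is lower is \emph{behind}, with ties going to $A$. Let
$A'$ be the set of labels placed in the column that is behind, and $B'$ the set
placed in the other column. Which column is behind depends only on smaller
labels. So $(A,B)\mapsto(A',B')$ is a bijection on pairs of sets that preserves
$x^Ax^B$. Column $A$ is behind until it has $h+1$ labels, so $|A|>h$ if and
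only if $|A'|>h$.

Charge each diagonal inversion to its larger label. A label in $B$ is charged
once if $B$ is behind, and otherwise not at all. The same holds for $A$, except
that its first $h+1$ labels are never charged. Thus $\dinv=|A'|-h-1$, and the
sum is $\sum_{p>h\geq0}t^hq^{p-h-1}e_pe_{n-p}$.
\end{proof}

\section{Open problems}\label{sec:open}

The argument of Section \ref{sec:rise} converts rises into valleys one level at
a time, and its intermediate traces involve both. Paths with both kinds of
decoration are the subject of the Theta conjecture, proved in \cite{BGLQZ}.

\begin{prob}
Derive the Theta conjecture from Proposition \ref{prop:kernel} and Lemma
\ref{lem:exchange}.
\end{prob}

\end{document}
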